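\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\mincr}{mincr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\veps}{\varepsilon}

\title{The Size of Planar Mimicking Networks:\\ Strictly Between $2^k$ and $4^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mimicking network of a network with $k$ terminals preserves exactly the minimum cut value of every bipartition of the terminals. Krauthgamer and Rika showed that planar networks have planar mimicking networks of size $O(k^24^k)$, and later reduced this to $O(k4^k)$. The best known lower bound is $\Omega(2^k)$.

We show that neither base is the right one. Our main result is that every planar $k$-terminal network has a planar mimicking network of size $O((4-\veps)^k)$, for a small absolute constant $\veps>0$. We also construct planar networks whose planar mimicking networks all have size $\Omega(2.017^k)$, exponentially more than the number of values they preserve.
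\end{abstract}

\section{Introduction}

Many computations on a large network concern only a few of its vertices. One would then like to replace the network, once and for all, by a small one that gives the same answers and that is planar if the original was. We study how small the replacement can be when the questions are about minimum cuts.

A \emph{$k$-terminal network} is an undirected graph $G$ with positive edge costs and a set $Q$ of $k$ vertices called \emph{terminals}. Its \emph{size} is its number of vertices. For $S\subseteq Q$, let $F_G(S)$ be the least cost of a cut separating $S$ from $Q\setminus S$.

\begin{definition}[Mimicking network \cite{HKNR98}]
A network $H$ with the same terminals as $G$ is a \emph{mimicking network} of $G$ if $F_H(S)=F_G(S)$ for all $S\subseteq Q$.
\end{definition}

Hagerup, Katajainen, Nishimura and Ragde \cite{HKNR98} proved that size $2^{2^k}$ always suffices. For planar $G$, Krauthgamer and Rika \cite{KR13} obtained a mimicking network of size $O(k^24^k)$ that is a minor of $G$, and they later saved a factor $k$ \cite{KR20}. Karpov, Pilipczuk and Zych-Pawlewicz \cite{KPZ19} found planar networks whose mimicking networks need $2^{k-2}$ edges, hence $\Omega(2^k)$ vertices if they are planar. Each bound has a natural explanation: there are about $2^k$ cut values, and about $4^k$ pairs of cuts that may cross.

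\subsection{Our Results}

\paragraph{(a) Upper bound.} In Section~\ref{sec:UB} we lower the base of the exponent.

\begin{theorem}\label{thm:UB}
There is an absolute constant $\veps>0$ such that every planar $k$-terminal network has a planar mimicking network of size $O((4-\veps)^k)$.
\end{theorem}

The $\veps$ given by the proof is extremely small. Our network is planar, but unlike those of \cite{KR13,KR20} it need not be a minor of the input.

\paragraph{(b) Lower bound.} One might hope to go all the way down to $2^{k+o(k)}$. Section~\ref{sec:LB} rules this out.

\begin{theorem}\label{thm:LB}
For every $k\ge23$ there is a planar $k$-terminal network all of whose planar mimicking networks have size $\Omega(2.017^k)$.
\end{theorem}

The earlier lower bounds use the rank of a matrix with fewer than $2^k$ rows, so that method cannot give Theorem~\ref{thm:LB}. Table~\ref{tab} compares the bounds.

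\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Source & Lower bound & Upper bound\\ \hline\hline
\cite{KR13} & $\Omega(k^2)$ & $O(k^24^k)$\\
\cite{KR20} & & $O(k4^k)$\\
\cite{KPZ19} & $\Omega(2^k)$ & \\
This paper & $\Omega(2.017^k)$ & $O((4-\veps)^k)$\\ \hline
\end{tabular}
\caption{The size of planar mimicking networks of planar networks.}\label{tab}
\end{table}

\subsection{Related Work}

If the terminals lie on one face, size $O(k^2)$ suffices \cite{GHP20}. If they lie on $\gamma$ faces, $O(\gamma4^\gamma k^4)$ suffices \cite{KR20}. Near-linear size is possible when a $1+\veps$ approximation is allowed \cite{CT25}.

We use the elementary cuts of \cite{KR20}, a crossing bound of the type proved in \cite{CEN09}, and Schrijver's decomposition of graphs on surfaces \cite{Sch91}. Routing along L-shaped paths in a grid appears in \cite{GHP20,CO20}. The idea that the size of a planar realization is governed by shortest paths that must stay disjoint appears, for distances, in \cite{LTZ25,CPT26}.

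\section{Upper Bound for Planar Graphs}\label{sec:UB}

\subsection{Technical Outline}

Minimum cuts are closed curves in the sphere punctured at the terminals. Let the \emph{width} $w$ be the largest number of them that run side by side, without crossing in the universal cover. We first redraw the network on a grid of side $O(kw)$ (Lemma~\ref{lem:size}). It then remains to show that $w$ is exponentially smaller than $2^k$.

Curves that run side by side can be told apart by following them in either direction. So each splits into two halves $L$ and $R$, either of which identifies it. The position of a terminal relative to $L$ and $R$ is a pair of bits $(u,v)$, and $u+v$ is its side of the cut. Each of the vectors $u$, $v$, $u+v$ nearly identifies the curve (Lemma~\ref{lem:parity}).

If $w$ were close to $2^k$, then in most small regions every bipartition of the terminals would occur. Using the cuts that single out one terminal of the region, we show that a short advice string excludes one of the four values of $(u,v)$ at every terminal (Lemma~\ref{lem:exclude}). One of the three remaining cases occurs at most $k/3$ times, which leaves too few possibilities for $u$, $v$ or $u+v$.

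\subsection{Preliminaries}

We write $F$ for $F_G$ and assume that $G$ is connected. Ties are broken by an infinitesimal perturbation of the costs, and $E_S$ denotes the minimum cutset for $S$. It is \emph{elementary} if its removal leaves two components. The next facts are essentially from \cite{KR13,KR20}.

\begin{lemma}\label{lem:basic}
(a) $F(S\triangle T)\le F(S)+F(T)$, and each $E_S$ is a disjoint union of elementary cutsets.

(b) If $A$ is the set of terminals in a component of $G\setminus(E_S\cup E_T)$, then $A\ne\emptyset$ and
$F(S\triangle A)+F(T\triangle A)\le F(S)+F(T)$.
\end{lemma}
\begin{proof}
(a) Symmetric differences of cutsets are cutsets. Decompose $E_S$ into inclusion-minimal cutsets. Each is minimum for its own bipartition, since otherwise we could exchange it for a cheaper one.

(b) Let $K\subseteq E_S\cup E_T$ be the boundary of the component. Then $E_S\triangle K$ and $E_T\triangle K$ together cost no more than $E_S$ and $E_T$. If $A$ were empty, this would contradict uniqueness.
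\end{proof}

For the upper bound, assume that $k$ is large and that each terminal is a leaf, attached by a very expensive edge. The cost vectors that admit a planar mimicking network of a given size form a closed cone. We may therefore take the costs to be even integers with distinct subset sums.

Draw $G$ on the sphere and remove a small open disc around each terminal, obtaining a surface $\Sigma$. Give $\Sigma$ a hyperbolic metric with geodesic boundary. Each elementary cutset is dual to a simple cycle, and by a \emph{curve} we mean the geodesic homotopic to such a cycle. It is \emph{peripheral} if it surrounds a single terminal. \emph{Faces} of a drawing are taken in the sphere.

\begin{lemma}\label{lem:walls}
(a) There are $k-1$ disjoint geodesic arcs, called \emph{walls}, that cut $\Sigma$ into a disc and such that each curve crosses each wall fewer than $k$ times.

(b) Every face of the union of two non-peripheral curves contains a terminal. In particular, they cross at most $k$ times.
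\end{lemma}
\begin{proof}
(a) Choose a dual vertex on the face of each terminal, and take the shortest dual paths from one of these vertices to the others. They form a tree, so they can be pulled apart into disjoint arcs that cut $\Sigma$ into a disc. Let $P$ be one of the paths and $\alpha$ an elementary cycle. Every face of $P\cup\alpha$ contains a terminal, since otherwise adding its boundary modulo $2$ to both would contradict uniqueness. So $P\cap\alpha$ has fewer than $k$ components. Passing to geodesics does not increase crossing numbers.

(b) For the dual cycles this is Lemma~\ref{lem:basic}(b). Perturb them so that each component of their intersection becomes at most one crossing. Every face still contains a terminal, so the two cycles are in minimal position. Minimal position is unique up to ambient isotopy \cite[Proposition 1.7 and Lemma 2.9]{FM12}, so the geodesics have the same property.
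\end{proof}

The lifted walls cut the universal cover of $\Sigma$ into \emph{tiles} that form a tree. Adding its ends turns the cover into a closed disc. A \emph{line} is a lift of a curve. Its two ends divide the boundary circle into two closed intervals, its \emph{shores}. Two lines cross once if their ends alternate, in which case they are \emph{linked}, and are disjoint otherwise. The \emph{width} $w$ is the largest number of pairwise unlinked lines crossing one lifted wall.

\subsection{From Width to Size}

\begin{lemma}\label{lem:size}
$G$ has a planar mimicking network of size $O(k^2w^2)$.
\end{lemma}

We use the following theorem. Here $\mincr$ is the least number of crossings over freely homotopic closed curves, which must avoid the vertices in the case of a graph.

\begin{theorem}[Schrijver \cite{Sch91}]
The edges of an Eulerian graph $\Gamma$ embedded on a closed orientable surface can be partitioned into closed walks $C_1,\dots,C_m$ such that $\mincr(\Gamma,D)=\sum_i\mincr(C_i,D)$ for every closed curve $D$.
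\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
Replace each edge of cost $c$ by $c$ parallel edges. Glue $\Sigma$ to its mirror image, graph included, and apply the theorem to the resulting graph $\Gamma$. The parts of the $C_i$ in $\Sigma$ are closed walks and arcs, which we call \emph{threads}. They have two properties.
\begin{enumerate}
\item[(T1)] The dual cycle of an elementary $E_S$ crosses the threads $F(S)$ times.
\item[(T2)] After any homotopy of the threads, with ends sliding on $\partial\Sigma$, a closed curve $D$ in the interior of $\Sigma$ that separates $S$ from $Q\setminus S$ modulo $2$ crosses them at least $F(S)$ times.
\end{enumerate}
The first is immediate. For the second, the number of crossings is at least $\mincr(\Gamma,D)$. Folding a representative of $D$ back onto $\Sigma$ shows that this is at least $F(S)$. Discard contractible threads. Lifted threads have ends and shores just as lines do.

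\paragraph{Heights.} For a point $c$ in an interval $I$ of the circle, let $d(c,I)$ be the largest length of a strictly nested sequence of shores of lines that contain $c$ and lie in $I$. Suppose a line or lifted thread separates the lower end $c$ of a lifted wall from its upper end $c'$, and has shores $I\ni c$ and $I'\ni c'$. Its \emph{height} on this wall is
\[ \xi=d(c,I)-d(c',I')\in[-w,w]. \]
Heights are invariant under deck transformations and change sign when the wall is reversed. Compare a lifted thread $\gamma$ and a line $\alpha$ on their common walls.

If they are unlinked and $\gamma$ lies strictly below $\alpha$, then $\xi(\gamma)\le\xi(\alpha)-1$, since the lower shore of $\alpha$ extends any sequence in that of $\gamma$. If $\gamma$ lies above $\alpha$ or has the same ends, then $\xi(\gamma)\ge\xi(\alpha)$.

If $\gamma$ starts below $\alpha$ and ends above it, then $\xi(\gamma)-\xi(\alpha)$ is nondecreasing along the common walls. To see this, write the lower shores of $\alpha$ and $\gamma$ as $I=[a,b]$ and $J=[a',b']$. If $a<a'<c_1\le c_2<b<b'$, then
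\[ d(c_1,J)+d(c_2,I)\le d(c_1,I)+d(c_2,J). \]
This is the usual crossing argument for longest chains. View an interval $[x,y]$ as the point $(x,y)$. The two sequences on the left lie on monotone paths, from $(c_1,c_1)$ to $(a',b')$ and from $(c_2,c_2)$ to $(a,b)$. These paths meet, and exchanging their tails proves the inequality. Hence $d(c,J)-d(c,I)$ is nondecreasing in $c$. By symmetry, the corresponding difference for the upper shores is nonincreasing.

\paragraph{Redrawing.} Mark each wall with the multiples of $\frac12$ in $[-w-1,w+1]$. Redraw each curve so that it crosses just the walls it must, each at its height. Orient each thread and redraw it likewise, but shifted by $\frac12$ to its left. In the disc obtained by cutting along the walls, gather the ends of threads on each piece of $\partial\Sigma$ into one marked point. Number the $O(kw)$ marked points around this disc and place point $i$ at position $(i,i)$ of a grid. Draw every passage between points $i<j$ as the L-shaped path through $(i,j)$. A passage of a thread and one of a curve cross once if their ends alternate, and are disjoint otherwise.

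By the comparisons above, a lifted thread and a line now cross once if they are linked, and not at all otherwise. Linked lifts also crossed in the original drawing. So by (T1), the curve of $E_S$ crosses the new threads at most $F(S)$ times.

Let $H$ be the union of the new threads, with the boundary circles collapsed to terminals. The cost of an edge is the number of times it is traversed. Then $H$ is planar and has size $O(k^2w^2)$. We have $F_H(S)\le F(S)$ for elementary $E_S$, and hence for all $S$ by Lemma~\ref{lem:basic}(a). Conversely, any cutset of $H$ is traced by a family of closed curves. Applying (T2) to each and using subadditivity gives $F_H(S)\ge F(S)$.
\end{proof}

\subsection{Two Halves That Identify a Curve}

Perturb the curves slightly into general position. We may assume that $w\ge2^{k/2}$.

\begin{lemma}[Gates]\label{lem:gates}
There are a family $\C$ of $n\ge w/k^{O(1)}$ oriented non-peripheral curves and two disjoint arcs $g,g'$, called \emph{gates}, with these properties. Each gate is crossed exactly once by every $\alpha\in\C$, always in the same direction. Let $L_\alpha$ be the part of $\alpha$ from $g$ to $g'$, and $R_\alpha$ the rest. No two of the $L_\alpha$ are homotopic in $\Sigma$ with ends sliding on the gates, and neither are two of the $R_\alpha$.
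\end{lemma}
\begin{proof}
Encode paths in the tree of tiles as words whose letters are oriented walls. Call a word \emph{doubled} if two distinct lifts of one curve both follow a path with that word. Subwords of doubled words are doubled. Doubled words are shorter than $k^2$, since two lifts that share a full period coincide.

There are only $k^{O(1)}$ doubled words. To see this, order the letters that can precede, or follow, a word $U$ from bottom to top. If $x<x'$ and $y>y'$, then $xUy$ and $x'Uy'$ are not both doubled. Otherwise the four lines would enclose a quadrilateral without terminals, against Lemma~\ref{lem:walls}(b). Let $\rho(U)=\max(0,|\{y:Uy\text{ is doubled}\}|-1)$. It follows that $\sum_x\rho(xU)\le\rho(U)$, so $\sum_{|U|=m}\rho(U)\le4k^2$ for every $m\ge1$. Thus the number of doubled words grows by at most $4k^2$ from one length to the next.

The \emph{signature} of a crossing of an oriented curve with a wall consists of the shortest non-doubled words read from it, forwards and backwards. There are $k^{O(1)}$ signatures. If crossings of $\alpha$ and $\beta$ have the same signature, then $\alpha$ does not cross the wall between them. Indeed, a second lift of $\alpha$ passing between the two lines misses one of them and crosses the other at most once. So in one direction it stays between them, and their common word in that direction is doubled.

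Take $w$ unlinked lines through a lifted wall, all oriented to cross it the same way. Losing a factor $k^{O(1)}$, keep lines of distinct non-peripheral curves $\alpha_1,\alpha_2,\dots$, listed in order along the wall, whose cyclic words have the same length. Let $U_i$ be the word of $\alpha_i$ between its chosen crossing and the return to it. Let $m_i$ be the first position where $U_i$ and $U_{i+1}$ differ.

The lines that cross any given lifted wall have consecutive indices. Hence $i$ is the largest index whose word has the prefix of $U_i$ ending at position $m_i$. It is also the largest whose word has the suffix of $U_i$ starting there. Split $\alpha_i$ at the chosen crossing and at crossing number $m_i$. The word of either half determines $i$.

Finally, keep a $k^{-O(1)}$ fraction of the curves in which both splitting points have fixed signatures. Take as gates the smallest wall segments containing the two sets of splitting points, slightly extended. Each curve crosses each gate once. Neither gate contains a splitting point of the other, so they are disjoint.
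\end{proof}

Call the left side of each curve \emph{black} and the right side \emph{white}. Let $o,o'$ be the black ends of $g,g'$. For each point $z$ of interest, fix a path from $o$ to $z$ that avoids the gates. Let $h_\alpha(z)=(u_\alpha(z),v_\alpha(z))\in\Z_2^2$ record the parities of its crossings with $L_\alpha$ and $R_\alpha$. Changing the path adds a constant independent of $\alpha$. The sum $u_\alpha(z)+v_\alpha(z)$ gives the color of $z$.

\begin{lemma}\label{lem:parity}
Each of $u_\alpha$, $v_\alpha$, $u_\alpha+v_\alpha$, as a vector in $\Z_2^Q$, takes any given value for only $O(k^2)$ curves $\alpha\in\C$.
\end{lemma}
\begin{proof}
The vector $u_\alpha+v_\alpha$ determines $\alpha$. By symmetry it suffices to bound a set of curves $\alpha_0,\alpha_1,\dots$ with the same $u$ on $Q\cup\{o'\}$.

For $i\ne j$, join $L_i$ and $L_j$ by segments $c\subset g$ and $c'\subset g'$ to form a closed curve. Let $U$ be the region it separates from $o$ modulo $2$. Then $U$ contains neither $o'$ nor a terminal. By Lemma~\ref{lem:walls}(b), each face of $\alpha_i\cup\alpha_j\cup c\cup c'$ in $U$ borders $c$ or $c'$. The faces on their $R$-sides are not in $U$, as one sees by walking along the gates from $o$ and $o'$. So $U$ consists of the at most two faces on their $L$-sides. Each is black for one curve and white for the other, so no arc of $\alpha_i\cup\alpha_j$ has $U$ on both sides. In particular, $R_i$ does not cross $L_j$.

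Cut the sphere along $g\cup R_0\cup g'$ to get a disc. Each $L_i$ divides it into a part $B_i\ni o$ and a part $W_i$, and $U=B_i\triangle B_j$. Thus all the $B_i$ contain the same terminals. For terminals $t\in B_0$ and $t'\in W_0$, choose a path $\beta_i$ in $B_i$ from $o$ to $t$, and a path $\omega_i$ in $W_i$ from the white end of $g$ to $t'$. Put
\[ \Lambda_{ij}=\sum_{t,t'}\beta_i\cdot\omega_j , \]
where the dot is the algebraic intersection number. This does not depend on the chosen paths. Closed curves in a disc have intersection number zero, so $(\beta_i-\beta_0)\cdot(\omega_j-\omega_0)=0$. Hence $\Lambda_{ij}=\Lambda_{i0}+\Lambda_{0j}$ for all $i,j$. Since $\Lambda_{ii}=0$, we get $\Lambda_{ij}=\Lambda_{0j}-\Lambda_{0i}$. It now suffices to show that $0<|\Lambda_{ij}|\le k^2$ for $i\ne j$.

The arcs $L_i,L_j$ cross at least twice, since otherwise $U$ would provide a homotopy between them. So $B_i\cap W_j$ and $B_j\cap W_i$ are both nonempty, and each is a single face. The face $P=B_i\cap W_j$ is bounded by one of $c,c'$ and by sides $\sigma_1,\dots,\sigma_{2m}$, where $m\ge2$, the odd sides lie on $L_j$ and the even sides on $L_i$. Each odd side cuts off a disc from $B_i$, and each even side cuts off a disc from $W_j$. The discs behind $\sigma_1$ and $\sigma_{2m}$ contain the two ends of $g$. Each of the others contains a terminal, by Lemma~\ref{lem:walls}(b).

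Suppose $t$ lies behind $\sigma_a$ and $t'$ behind $\sigma_b$. The paths $\beta_i,\omega_j$ meet only in $P$, where we may take them to be chords from $\sigma_1$ to $\sigma_a$ and from $\sigma_{2m}$ to $\sigma_b$. They cross exactly when $b<a$, and always with the same sign. The case $a=3$, $b=2$ occurs, which proves the claim.
\end{proof}

\subsection{Excluding One Value at Each Terminal}

Fix a large constant $r$; constants in $O(\cdot)$ do not depend on it. Remove thin open discs around the gates. A \emph{region} is a compact connected subsurface $\Omega$ of the remaining annulus, with boundary transversal to the curves and free of terminals. Its \emph{holes} are the components of its complement in the sphere. A \emph{strand} is a component of $\alpha\cap\Omega$ for some $\alpha\in\C$. The next lemma is a variant of the standard $r$-division \cite{Fre87}.

\begin{lemma}[Regions]\label{lem:regions}
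The terminals can be covered by $O(k/r)$ disjoint regions, each with at most $r$ terminals, having $O(k/r)$ holes in total. The average curve of $\C$ crosses their boundaries $O(k/\sqrt r)$ times, and no strand cuts off a terminal-free disc from its region.
\end{lemma}
\begin{proof}
By Miller's theorem \cite{Mil86}, an $N$-vertex plane triangulation with vertex weights has a simple cycle of length $O(\sqrt N)$ with at most $2/3$ of the weight strictly on each side.

Start with the annulus. If a region has more than $r$ terminals, collapse its holes to points, regard the strands and terminals as a plane graph, subdivide and triangulate it, and apply the theorem with weight on the terminals. Perturb the cycle off the terminals and crossings, keeping the balance. Cutting along it gives two regions, at most two more holes, and $O(\sqrt N)$ more boundary crossings. Every final region has at least $r/3$ terminals, so there are $O(k/r)$ regions and holes.

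Let $X$ be the final number of boundary crossings, summed over $\C$. The regions of the recursion whose number of terminals lies in $(1.5^jr,1.5^{j+1}r]$ are disjoint. There are at most $k/(1.5^jr)$ of them, and their graphs have total size $O(n^2k+X)$. By Cauchy--Schwarz and summation over $j$,
\[ X=O\Bigl(n+\sqrt{(n^2k+X)k/r}\Bigr), \]
so $X=O(nk/\sqrt r)$.

If a strand cuts off a terminal-free disc, take a minimal such disc. By minimality and Lemma~\ref{lem:walls}(b), every other strand passes through it from the boundary to that strand. Removing a neighborhood of the disc from the region therefore decreases $X$. Repeat as long as possible.
\end{proof}

Call a region $\Omega$ \emph{good} if it has $b\le\log_2r$ holes and $\C$ induces every black/white coloring of its terminals. For each terminal $t$ of a good region, fix a \emph{witness} $\alpha^t\in\C$ for which $t$ is black and the other terminals of $\Omega$ are white.

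\begin{lemma}[Exclusion]\label{lem:exclude}
Let $\Omega$ be good, and let $\alpha\in\C$ be a curve that is not a witness and crosses $\partial\Omega$ $s$ times. There is a function $e:Q\cap\Omega\to\Z_2^2$ with $e(t)\ne h_\alpha(t)$ for all $t$ that can be decoded from
\[ O\bigl(((s+b)r^{1/4}+r^{3/4})\log r\bigr) \]
bits, by a decoder that does not depend on $\alpha$.
\end{lemma}
\begin{proof}
If $s>r$, write down $h_\alpha$ in full. So assume $s\le r$.

\paragraph{Probes.} This step does not depend on $\alpha$. Let $K_t$ be the closure of the component of $\Omega\setminus\alpha^t$ containing $t$. It reaches $\partial\Omega$. It is bounded by at most $r+2b$ strands, its \emph{sides}. Indeed, if the components of $\Omega\setminus K_t$ have $m_j$ sides and Euler characteristics $\chi_j$, then $\sum_j(m_j-\chi_j)\le b-1$. Each component either has $m_j-\chi_j\ge m_j/2$, or is a one-sided disc and so contains a terminal.

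Two strands cross at most $r+b$ times, since every face of their union contains a hole or a terminal of $\Omega$. So all the sides together divide $\Omega$ into $r^{O(1)}$ cells. Choose a \emph{probe} $\pi_t$, a path inside $K_t$ from $t$ to a point $y_t\in\partial\Omega$ that visits each cell at most once. Arrange that two probes cross at most once in each cell. Sides and probes together still form only $r^{O(1)}$ cells.

The \emph{trace} of a path is the vector of its crossing parities with the probes. Paths in $K_t$ have only $r^{O(1)}$ traces. For if two of them have their ends in the same cells, they differ by a closed curve in $K_t$, whose trace is determined by its winding parities around $t$ and the $b$ holes. Paths in a thin collar of $\partial\Omega$ also have $r^{O(1)}$ traces.

\paragraph{Pieces.} The curve $\alpha$ cuts the collar into at most $s+b$ open \emph{pieces}, and it cuts the interior of each $K_t$ into pieces as well. A piece of $K_t$ that does not reach $\partial\Omega$ is a face of $\alpha\cup\alpha^t$. It contains a terminal, which must be $t$. Denote this piece, if it exists, by $P_t$.

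At step $0$, select all pieces other than the $P_t$. At each later step, select every $P_t$ that meets a piece selected earlier. For some $j\le r^{1/4}$, at most $r^{3/4}$ pieces are selected at step $j+1$. For their terminals, write down $h_\alpha(t)$ in full, and ignore these terminals from now on. Let $U$ be the union of the pieces selected up to step $j$. It has at most $s+b$ components. For every remaining terminal, either all pieces of $K_t$ are selected, or $P_t\cap U=\emptyset$. In the second case call $t$ \emph{free}.

\paragraph{Runs.} A crossing of $\alpha$ with a probe $\pi_t$ is \emph{anchored} if the pieces of $K_t$ on both sides of it are selected. It is then adjacent to one black and one white component of $U$. On each strand of $\alpha$, group the anchored crossings into maximal consecutive sequences with the same pair of components. A \emph{run} is the subarc spanned by such a sequence, slightly extended.

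The black components are disjoint connected subsets of the black disc of $\alpha$, so no two of them alternate along $\alpha$. The black component therefore changes at most $2(s+b)$ times, and the same holds for white. So there are $O(s+b)$ runs.

Join the ends of each run $\rho$ by a black path $\beta_\rho$ and a white path $\omega_\rho$ in $U$. In the intersection graph of the selected pieces, every piece is within distance $j+1$ of a collar piece. So this graph has a subforest with $O((s+b)r^{1/4})$ edges that connects, within each component, the collar pieces and the pieces at the ends of runs. Choosing $\beta_\rho,\omega_\rho$ along this forest, we can describe all their traces with $O((s+b)r^{1/4}\log r)$ bits.

We also record the following, using $O((s+b)\log r)$ bits.
\begin{itemize}
\item For each run, the vector $e_\rho$, which is $(1,0)$ if $\rho\subset L_\alpha$ and $(0,1)$ otherwise.
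\item The winding parities of $\rho+\beta_\rho$ and $\rho+\omega_\rho$ at the holes. These are normalized to vanish on the white and the black side of $\alpha$, respectively.
\item The values $h_\alpha(y_t)$. For these it suffices to give one value per hole, and to locate and label the $s$ crossings among the points $y_t$.
\end{itemize}

\paragraph{Decoding.} Up to a known constant, $h_\alpha(t)$ is $h_\alpha(y_t)$ plus the contribution of the crossings of $\pi_t$ with $\alpha$. If $t$ has even winding number for $\rho+\beta_\rho$, the recorded data give the crossing parity of $\pi_t$ with $\rho$. This holds for all runs when $t$ is white. Using $\omega_\rho$ instead works for all runs when $t$ is black. The decoder thus computes two guesses $p^W(t)$ and $p^B(t)$, and $h_\alpha(t)$ equals the guess for the true color of $t$ plus $f(t)$, the contribution of the crossings outside runs. We claim that
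\[ f(t)\ne(1,1),\qquad\text{and}\qquad f(t)=0\ \text{ if }\ p^W(t)\ne p^B(t). \]

If $t$ is not free, all crossings of $\pi_t$ are anchored and $f(t)=0$. Let $t$ be free. Its unanchored crossings lie on the arcs of $\alpha$ that bound $P_t$. These arcs contain no anchored crossing, because $P_t\cap U=\emptyset$. So each lies inside a run or is disjoint from all runs. They are chords of the black disc of $\alpha^t$, which contains $\pi_t$. Hence $\pi_t$ crosses exactly one of them an odd number of times, and $f(t)\ne(1,1)$.

Now suppose the guesses differ and, say, $t$ is black. Then $t$ has odd winding number for some $\rho+\beta_\rho$. So does all of $P_t$, since $P_t$ misses this closed curve. White points have even winding number, so every arc of $\alpha$ bounding $P_t$ lies in $\rho$. Thus $f(t)=0$, and the claim holds.

If the guesses agree, set $e(t)=p^W(t)+(1,1)$. Otherwise let $e(t)$ be a value different from both.
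\end{proof}

\subsection{Proof of Theorem~\ref{thm:UB}}

Let $\delta=1/(100r2^r)$ and suppose that $n\ge2^{(1-\delta)k}$. If $m$ regions each miss some coloring, then $n\le2^k(1-2^{-r})^m$, so $m\le\delta2^rk$. These regions contain at most $k/100$ terminals. Regions with more than $\log_2r$ holes contain $O(k/\log r)$ terminals.

At least $n/2-k$ curves are not witnesses and cross the region boundaries $O(k/\sqrt r)$ times. For each such $\alpha$, apply Lemma~\ref{lem:exclude} in the good regions and spend two bits on every other terminal. This describes a function $e$ that differs from $h_\alpha$ on all of $Q$, using
\[ 0.02k+O(k/\log r)+O(kr^{-1/4}\log r)\le0.05k \]
bits, provided $r$ is large enough.

Put $p=e+(1,1)$. Partition $Q$ into $Q_{00},Q_{10},Q_{01}$ according to the value of $h_\alpha-p$. Given $e$, the set $Q_{10}$ determines $u_\alpha$, the set $Q_{01}$ determines $v_\alpha$, and the set $Q_{00}$ determines $u_\alpha+v_\alpha$. One of the three has size at most $k/3$, and there are at most $2^{0.92k}$ such sets. Lemma~\ref{lem:parity} now gives
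\[ n/2-k\le O(k^2)\,2^{0.97k}, \]
which is false for large $k$. Hence $w\le k^{O(1)}2^{(1-\delta)k}$, and Lemma~\ref{lem:size} proves the theorem. \qed

\section{Lower Bound for Planar Graphs}\label{sec:LB}

\subsection{Techniques and Proof Outline}

We construct more than $2^{k/2}$ cuts that run side by side. Each leaves a central face in two directions and reads a binary word along each half. If the two halves merely read the same word from disjoint sets of terminals, we would get $2^{k/2}$ cuts. We gain by letting them also read the colors of certain non-terminals. Two more terminals turn the family into a horizontal and a vertical family through the central face. Light edges then create strict inequalities among the cut values, and these force a large grid into every planar mimicking network.

We identify a subset of $Q$ with a coloring, in which its members are black ($1$) and the other terminals are white ($0$). It suffices to treat $k=22T+1$, since extra terminals can be attached as leaves.

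\subsection{The Construction}

\paragraph{The base network $G_0$.} For $m=0,\dots,T$ there are two \emph{hubs} $A_m,B_m$ and a list of pairs of terminals, each terminal adjacent to both hubs. The hubs $z_1=A_0$ and $z_0=B_0$ are terminals, and the other hubs are not. List $0$ is a single pair $(a,b)$. For $1\le m<T$, list $m$ consists of three pairs, a pair \emph{testing} $A_m$, three pairs, a pair testing $B_m$, and three more pairs. List $T$ is the same, but with one pair $(p,p')$ in place of the last three. A final terminal $q$ is adjacent to $A_T$ and $B_T$. For $m\ge1$, both $A_m$ and $B_m$ are adjacent to both $A_{m-1}$ and $B_{m-1}$.

Each pair forms a $4$-cycle with its hubs. Draw these cycles in order as rings around a cylinder. Place $A_m$ at angle $90m$ degrees, $B_m$ opposite to it, the terminals of list $m$ halfway between them, and $a$ at $90$ degrees. Cap one end by the face $z_1az_0b$, and put $q$ at the other end. Every face is a quadrilateral with some $A_m,B_m$ as opposite corners.

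The four edges of the \emph{frame} $z_1az_0b$ have a very large integer cost $C$. The edges joining $A_m$ to $A_{m-1}$ and to the pair testing $A_m$ have cost $100\cdot4^{T-m}$, and likewise for $B_m$. All other edges have cost $1$. By induction on $m$, the minimum cut for any coloring is unique, and gives $A_m$ the majority color of $A_{m-1}$ and its testing pair. The same rule holds for $B_m$.

Call a coloring \emph{proper} if $z_1$ is black and $A_m,B_m$ get opposite colors for every $m$. Its minimum cut is then elementary and contains zero or two edges of each face. The cost does not depend on the colors of $a,b,p,p',q$.

Follow the dual cycle out of the cap on the side of $a$. In each face, its exit is determined by the color of the corner opposite the side it came from, and we say that it \emph{reads} this color. Up to and including the pair $(p,p')$, it reads a word $\lambda$. The half on the side of $b$ reads a word $\rho$. The two halves read the two members of each pair. Between lists $m-1$ and $m$ they read the two new hubs, obtaining the bits $(1,0)$ if $A_m$ has the color of $A_{m-1}$ and $(0,1)$ otherwise.

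\paragraph{The colorings.} For $m\ge2$, consider the twelve bits that begin with the last three pairs of list $m-1$. View them as three hexadecimal digits, whose last bits come from the new hubs and from the two testing pairs. We allow two kinds of blocks, always with $\lambda$-digits $(d_1,d_2,d_3)$.
\begin{itemize}
\item \emph{Keep.} Here $d_1$ is odd, $d_2,d_3\ge1$, and the $\rho$-digits are $(d_1-1,d_2-1,d_3-1)$. Each testing pair has both colors, so the hubs do keep their colors. There are $8\cdot15^2=1800$ such blocks.
\item \emph{Swap.} Here $d_1\ge2$ is even, and the $\rho$-digits are $(d_1-1,d_2,d_3)$. The last bits of $d_2$ and $d_3$ are the opposites of the colors of $A_{m-1}$ and $B_{m-1}$, so the hubs do swap colors. There are $7\cdot8^2=448$ such blocks.
\end{itemize}
For $m=1$ the first three bits are absent, and we allow the $225$ keep blocks with $d_1=1$. This gives $N=225\cdot2248^{T-1}$ choices. Complete each in two ways, with $(p,q,p')=(0,1,0)$ and $(1,0,1)$.

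In each block, the lexicographic orders by $\lambda$ and by $\rho$ agree. So we obtain colorings $x_1,\dots,x_{2N}$ along which both words strictly increase, and $x_{2i-1},x_{2i}$ differ only at $p,q,p'$. A superscript, as in $x_i^{10}$, gives the colors of $a$ and $b$.

\paragraph{The light arcs.} For each $i<2N$, draw an arc from $a$ that follows the common part of the $a$-halves of $x_i$ and $x_{i+1}$, and ends at the first vertex they read differently. Draw a similar arc from $b$. These arcs have cost $\eta$. For each $i\le N$ and $\sigma\in\{10,01\}$, draw an arc from $p$ to $p'$ that follows the cycle of $x_{2i}^\sigma$ through the cap. These have cost $\eta'\ll\eta$.

Draw all edges and arcs as geodesics of a hyperbolic metric with cusps at the vertices of $G_0$, and make the crossings vertices. This is the network $G$. Choose $\eta$ so that the light edges cost less than $1$ in total. Write $F=F_G$ and $F_0=F_{G_0}$.

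\begin{lemma}\label{lem:ineq}
For $i<2N$,
\begin{equation}\label{eq:ab}
F(x_i^{01})+F(x_{i+1}^{10})\quad\text{and}\quad F(x_i^{10})+F(x_{i+1}^{01})\quad\text{are less than}\quad F(x_i^{11})+F(x_{i+1}^{00}).
\end{equation}
For $i\le N$ and $\sigma\in\{10,01\}$,
\begin{equation}\label{eq:p}
F(x_{2i-1}^\sigma)+F(x_{2i}^\sigma)<F(x_{2i-1}^\sigma\cup\{p\})+F(x_{2i}^\sigma\setminus\{p\}).
\end{equation}
\end{lemma}
\begin{proof}
All colorings $x$ that appear are proper. A minimum cut of $G$ cuts the edges of the minimum cut of $G_0$ once each, and no other edge of $G_0$. So it contains a cycle isotopic to the cycle of $x$. The geodesic in this class minimizes the crossings with all arcs at once. Hence $F(x)$ is $F_0(x)$ plus the sum, over the arcs, of cost times minimal crossing number.

The crossing number counts the maximal stretches shared by the arc and the cycle whose two ends leave on opposite sides. It does not depend on the color of a non-testing terminal, unless the arc ends at that terminal or crosses one of its edges.

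Turning $a$ black changes the crossing number of an arc from $a$ by $-1$ if its first stretch ends on the black side, and by $+1$ otherwise. This change does not depend on $b$ and is nonincreasing in $\lambda$. For the $i$th arc it drops between $x_i$ and $x_{i+1}$. Arcs from $b$ are unaffected. The same holds with $a,b$ exchanged, so \eqref{eq:ab} follows when $\eta'$ is small.

An arc from $a$ or $b$ depends on at most one of $p,p',q$, so it contributes equally to both sides of \eqref{eq:p}. An arc from $p$ to $p'$ does not depend on $q$. If its ends lie in different stretches, its crossing number is additive in the colors of $p$ and $p'$. Otherwise it is a single stretch, which counts exactly when $p,p'$ have different colors. The arc drawn for $(i,\sigma)$ is of this last kind, which gives \eqref{eq:p}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LB}}

Let $H$ be a planar mimicking network of $G$. We may assume it is connected, and we break ties as in Lemma~\ref{lem:basic}. Let $x^*$ color the frame white and all other terminals black. In $G_0$, the minimum cuts of $x^*$ and of all $x_i^\sigma$ are unique and elementary. For each such coloring $S$, and every nontrivial splitting $S=S_1\triangle S_2$,
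\[ F(S)<F_0(S)+1\le F_0(S_1)+F_0(S_2)\le F(S_1)+F(S_2). \]
So these cuts are elementary in $H$ too. Let $X_i^\sigma$ be the black disc bounded by the dual cycle of $x_i^\sigma$ in $H$. By Lemma~\ref{lem:basic}(b), $X_i^{00}\subseteq X_i^\sigma\subseteq X_i^{11}$.

\paragraph{Recovering the frame.} Every $F(S)$ exceeds $C$ times the number of frame edges separated by $S$ by at most a constant $K$, independent of $C$. So $H$ carries a flow of value at least $4C$ from $\{a,b\}$ to $\{z_0,z_1\}$. Divide its paths into four classes by their endpoints. Any two classes cross a common cut of cost at most $2C+K$, so each class carries at least $C-2K$. Thus at most $9K$ units of flow cross any given minimum terminal cut more than once. For $C>2^{k+4}K$, each class has a path that crosses every minimum terminal cut at most once.

For each of the four pairs of endpoints, take the shortest path with this property under generic lengths. Opposite paths are disjoint, since some cut makes one black and the other white. Adjacent paths meet only in a common initial segment, since their segments up to a meeting point are interchangeable. Perturbing the four paths gives a simple closed curve $J$ through $z_1,a,z_0,b$, each of whose four arcs is crossed at most once by each of our dual cycles.

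The cycle of $x^*$ misses $J$. So all other terminals lie in one of the closed discs bounded by $J$. Call it $\Delta$, and call the other the \emph{cap}. The points $z_0,z_1$ divide $J$ into an \emph{$a$-half} and a \emph{$b$-half}.

\paragraph{Step 1.} \emph{From each half of $J$, some path in $\Delta\cap(X_{i+1}^{11}\setminus X_i^{00})$ leads to a terminal outside the frame.}

By \eqref{eq:ab} and Lemma~\ref{lem:basic}(b), the face of $X_{i+1}^{10}\setminus X_i^{01}$ containing $a$ contains another terminal. This face misses the $b$-half. Take a path in it from $a$ to that terminal, and keep the part after its last visit to $J$. The other half is symmetric.

\paragraph{Step 2.} \emph{Within the cap, $X_i^\sigma\subseteq X_{i+1}^\sigma$.}

Otherwise some face of $X_i^\sigma\setminus X_{i+1}^\sigma$ meets the cap. It contains a terminal $t'$ outside the frame, and hence a path $\pi'$ in $\Delta$ from one half of $J$ to $t'$. Let $\pi$ be the path of Step 1 from the same half, ending at $t$. Extend these paths backwards along this half of $J$ in two ways.

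First extend $\pi'$ to $z_1$ and $\pi$ to $z_0$. The former lies in $X_i^\sigma$ and the latter outside $X_i^{00}$. The disc $X_i^\sigma\cap\Delta$ does not contain $t$, so we can homotope the former into $X_i^{00}$ without passing over $t$. Hence the two extensions cross an even number of times.

Next extend $\pi$ to $z_1$ and $\pi'$ to $z_0$. The same argument, with $X_{i+1}^{11}$ and $X_{i+1}^\sigma$, again gives an even number. But the extensions overlap along $J$ in exactly one of the two cases, so the two parities differ. This is a contradiction.

\paragraph{Step 3.} \emph{For $\sigma\in\{10,01\}$, the set $X_{2i}^\sigma\setminus X_{2i-1}^\sigma$ contains a path across the cap from the $a$-half to the $b$-half.}

The only terminals in this set are $p$ and $p'$. By \eqref{eq:p} they lie in the same face. The set meets each half of $J$ in an interval. So if the claim fails, $p$ and $p'$ are joined within it by a path in $\Delta$. With Step 1, this gives a path in $\Delta\cap(X_{2i}^{11}\setminus X_{2i-1}^{00})$ between the two halves of $J$.

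However, $q$ is joined to $z_1$ in $\Delta\cap X_{2i-1}^{00}$, and to $z_0$ in $\Delta\setminus X_{2i}^{11}$. This gives a path in $\Delta$ from $z_1$ to $z_0$ that is disjoint from the previous one, which is impossible.

\paragraph{The grid.} For $\sigma=10$, the paths of Step 3 join the arcs $az_0$ and $bz_1$ of $J$. For $\sigma=01$, they join $az_1$ and $bz_0$. So the $i$th path of the first kind crosses the $j$th path of the second kind, at a point we may take to lie off the dual graph. By Step 2, this point lies in $X_m^{10}$ exactly when $m\ge2i$, and in $X_m^{01}$ exactly when $m\ge2j$. These $N^2$ points therefore lie in distinct faces of the dual graph, and
\[ |V(H)|\ge N^2=\Omega(2248^{k/11})=\Omega(2.017^k). \tag*{\qed} \]

\section{Concluding Remarks}

The optimal base for planar mimicking networks lies strictly between $2$ and $4$, but we have not determined it. The constant in Theorem~\ref{thm:UB} is poor because the proof needs every coloring of a large region to occur. Any better bound on the width would improve it directly, through Lemma~\ref{lem:size}. We also leave open whether the upper bound can be attained by a minor of $G$, and whether the lower bound extends to non-planar mimicking networks.

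\end{document}
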